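\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[numbers]{natbib}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title[Barycenters of beliefs in Mean Field Games]{Barycenters of beliefs in Mean Field Games with incomplete information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Bertucci's theorems on mean field games in which the distribution of the players is unknown. The idea is to compare a belief with the Dirac mass at its barycenter. When the players learn nothing, this shows in one line that the hypothesis of the uniqueness theorem turns the game into a game with complete information. When they observe the payments, it gives a stronger form of the partial uniqueness theorem for the master equation. One hypothesis of that theorem has two readings. We prove the theorem under the reading used in its original proof, and show that it is false under the other.
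\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the class of Mean Field Games (MFGs) introduced by Bertucci in \cite{B}. The players cannot see the distribution $m$ of the population, and they share a belief on it, that is, a probability measure $\mu$ on probability measures. There are three theorems in \cite{B}. Two concern the blind case, in which nothing is learnt during the game: equilibria exist (Theorem 2.7 there), and they are unique under a monotonicity condition on beliefs (Theorem 2.9). The third (Theorem 3.7) is a partial uniqueness result for the master equation when the payments are observed. We prove all three, using none of the intermediate results of \cite{B}.

The simplification comes from the barycenter $\bar\mu=\int m\,\mu(dm)$. The duality in which monotonicity is expressed in \cite{B} does not distinguish $\mu$ from $\delta_{\bar\mu}$. In the blind case, applying the uniqueness hypothesis to this pair shows that the costs depend only on $\bar\mu$. The game is then the usual one, and no energy computation on the space of beliefs is needed. With observed payments, admissible beliefs are hard to perturb, but Dirac masses are always admissible. A single perturbation of $\delta_{\bar\mu}$ leads to both conclusions of the third theorem, and it upgrades the first from an orthogonality relation to a pointwise identity.

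In the third theorem, the terminal cost is assumed to be monotone. The proof in \cite{B} uses this for the averaged cost on admissible beliefs, and so do we. Monotonicity on distributions of players would not be enough: Section \ref{sec:ex} gives a counterexample to both conclusions.

MFGs and the monotonicity argument for uniqueness go back to Lasry and Lions \cite{LL,Lions}. Other forms of incomplete information are studied in \cite{BCR,SZ}, and continuity equations for random measures in \cite{PS,Reh}. We do not know of other proofs of the three theorems, or of an earlier use of the reduction to the barycenter in this model, although an example in \cite{B} already shows that the uniqueness hypothesis fails for a family of non-affine costs. Our other tools are known. Existence follows the usual Schauder argument \cite{LL,Card}, and exponential test functions are standard for measure-valued processes \cite{Daw}. Monotone solutions and their comparison by doubling of variables come from \cite{B1,B2,B}, after \cite{CIL}; see also \cite{CS,Mey}. We shorten this comparison but do not replace it. Perturbing a monotonicity inequality is Minty's device \cite{Minty}, which we use in the form due to Lions (see the first lemma of \cite{CS}).

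Section 1 fixes the setting. Section 2 deals with the blind case and Section 3 with observed payments. These two sections can be read independently.

\section{The MFG model and the barycenter of a belief}

\subsection{Assumptions and notation}
Let $\cP$ be the set of probability measures on $\T^d$ and $\cP(\cP)$ the set of beliefs. Both are compact and metrizable for weak convergence. We write $\langle\phi,m\rangle=\int\phi\,dm$. The \emph{barycenter} $\bar\mu\in\cP$ of a belief $\mu$, and the average $\tilde F$ of a continuous map $F:\cP\to\cC(\T^d)$, are defined by
$$
\langle\phi,\bar\mu\rangle=\int_{\cP}\langle\phi,m\rangle\,\mu(dm),\qquad \tilde F(\mu)=\int_{\cP}F(m)\,\mu(dm).
$$
The duality between a function $\phi$ and a belief $\mu$ used in \cite{B} is exactly $\langle\phi,\bar\mu\rangle$. We call $F$ \emph{monotone} if $\langle F(m)-F(m'),m-m'\rangle\ge0$ for all $m,m'\in\cP$. We call $\tilde F$ \emph{monotone} on a set of beliefs if $\langle\tilde F(\mu)-\tilde F(\nu),\bar\mu-\bar\nu\rangle\ge0$ for all $\mu,\nu$ in that set.

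The standing assumptions are those of \cite{B}. The horizon $T$ and the diffusion coefficient $\sigma$ are positive, and
\begin{itemize}
\item the Hamiltonian $H(x,p)$ is smooth, convex in $p$, and Lipschitz in $p$ uniformly in $x$;
\item the running cost $f:\cP\to\cC^{\alpha}(\T^d)$ and the terminal cost $U_0:\cP\to\cC^{2,\alpha}(\T^d)$ are continuous, for some $\alpha\in(0,1)$.
\end{itemize}
For functions $u,\phi$ on $\T^d$, set
$$
N\phi=-\sigma\Delta\phi+H(\cdot,\nabla\phi),\qquad L_u\phi=\sigma\Delta\phi-D_pH(\cdot,\nabla u)\cdot\nabla\phi .
$$
The convexity of $H$ is used only through the inequality
\begin{equation}\label{conv}
L_u(u-\phi)\le N\phi-Nu .
\end{equation}

\subsection{The equations of a single player}\label{sec:single}
Section 2 uses two standard facts. First, let $u(t,x)$ have a gradient which is continuous, and Lipschitz in $x$ uniformly in $t$. Let $K^u_tm$ be the law of $X_t$, where
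$$
dX_t=-D_pH(X_t,\nabla u(t,X_t))\,dt+\sqrt{2\sigma}\,dB_t,\qquad X_0\sim m,
$$
and $B$ is a Brownian motion independent of $X_0$. By It\^o's formula, for $w\in\cC^{1,2}=\cC^{1,2}([0,T]\times\T^d)$,
\begin{equation}\label{ito}
\frac{d}{dt}\langle w(t),K^u_tm\rangle=\langle(\partial_t+L_u)w(t),K^u_tm\rangle .
\end{equation}
Conditioning on $X_0$ gives $K^u_tm=\int K^u_t\delta_x\,m(dx)$. Hence
\begin{equation}\label{bary}
\text{the barycenter of }(K^u_t)_\#\mu\text{ is }K^u_t\bar\mu .
\end{equation}

Second, let $g\in\cC^{2,\alpha}(\T^d)$. Let $G(t,x,p)$ be continuous, uniformly Lipschitz in $p$, and $\alpha$-H\"older in $x$ uniformly for bounded $p$. Then
\begin{equation}\label{par}
-\partial_tw-\sigma\Delta w+G(t,x,\nabla w)=0,\qquad w(T)=g,
\end{equation}
has a unique solution in $\cC^{1,2}$. Its norm is bounded in terms of these Lipschitz and H\"older constants, $\|G(\cdot,\cdot,0)\|_\infty$ and $\|g\|_{\cC^{2,\alpha}}$. By the maximum principle, adding $F(t,x)$ to $G$ and $h$ to $g$ changes $w$ by at most $T\|F\|_\infty+\|h\|_\infty$.

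To recall why, let $P_t=e^{\sigma t\Delta}$. Since $\|P_t\|_{\cC^0\to\cC^1}\le Ct^{-1/2}$, Duhamel's formula is a contraction on $\cC([0,T];\cC^1)$ for an exponentially weighted norm. The integrable bounds $\|P_t\|_{\cC^0\to\cC^{1,\alpha}}\le Ct^{-(1+\alpha)/2}$ and $\|P_t\|_{\cC^\alpha\to\cC^2}\le Ct^{\alpha/2-1}$, applied in turn, give the regularity and the estimate; see \cite[Chapter 1]{Fri} for the differentiation of heat potentials.

\section{The blind case}

Fix an initial belief $\mu_0$. An \emph{equilibrium} is a pair $u\in\cC^{1,2}$, $\mu\in\cC([0,T];\cP(\cP))$ such that
\begin{equation}\label{hjb}
-\partial_tu+Nu=\tilde f(\mu_t),\qquad u(T)=\tilde U_0(\mu_T),
\end{equation}
and such that $\mu$ solves the continuity equation of \cite{B}: for every test function $\phi(t,m)$ with $\phi(T,\cdot)=0$,
\begin{equation}\label{cont}
\int_0^T\!\!\int_{\cP}\big(\partial_t\phi+\langle L_u\nabla_m\phi,m\rangle\big)\,\mu_t(dm)\,dt+\int_{\cP}\phi(0,m)\,\mu_0(dm)=0 .
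\end{equation}
Here $\nabla_m\phi(t,m,x)$ is the flat derivative: the derivative of $\phi(t,\cdot)$ at $m$ in the direction $m'-m$ is $\langle\nabla_m\phi(t,m,\cdot),m'-m\rangle$. For a test function, $\phi$, $\partial_t\phi$, $\nabla_m\phi$ and the first two $x$-derivatives of $\nabla_m\phi$ are required to be jointly continuous.

\subsection{Transport of the belief}
We first check that \eqref{cont} only says that the belief is pushed forward by $K^u_t$.

\begin{Prop}\label{prop:flow}
For $u\in\cC^{1,2}$, the only continuous solution of \eqref{cont} is $\mu_t=(K^u_t)_\#\mu_0$.
\end{Prop}

\begin{proof}
By \eqref{ito} and the chain rule, the derivative of $t\mapsto\phi(t,K^u_tm)$ is the integrand of \eqref{cont} evaluated at $K^u_tm$. Integrating in $t$ and against $\mu_0$ shows that the push-forward is a solution.

Conversely, let $\mu$ be a solution, $\tau\in(0,T]$ and $g\in\cC^\infty(\T^d)$. By \eqref{par}, we can solve $(\partial_t+L_u)w=0$ on $[0,\tau]$ with $w(\tau)=g$. For $\phi=\chi(t)e^{\langle w(t),m\rangle}$ with $\chi\in\cC_c^\infty([0,\tau))$, the integrand of \eqref{cont} is $\chi'(t)e^{\langle w(t),m\rangle}$. Therefore
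$$
\int_{\cP}e^{\langle g,m\rangle}\mu_\tau(dm)=\int_{\cP}e^{\langle w(0),m\rangle}\mu_0(dm).
$$
The functions $e^{\langle g,\cdot\rangle}$ span an algebra which contains the constants and separates points. By the Stone--Weierstrass theorem, $\mu_\tau$ is determined by $\mu_0$.
\end{proof}

If only test functions which are $\cC^\infty$ in $(t,x)$ are allowed, the same proof applies after approximating $w$ in $\cC^{1,2}$.

\subsection{Existence of equilibria}
We look for a fixed point in $u$, so that no estimate on paths of beliefs is needed.

\begin{Theorem}\label{thm:exist}
For every $\mu_0$, there is an equilibrium.
\end{Theorem}

\begin{proof}
Let $\cK$ be the set of functions $u(t,x)$ such that $|u|\le R$, $u$ is $R$-Lipschitz in $t$, and $\nabla u$ is $R$-Lipschitz in $x$. It is convex and compact for the uniform norm. The inequality $\|\nabla\phi\|_\infty^2\le C\|\phi\|_\infty\operatorname{Lip}(\nabla\phi)$ shows that $\nabla u(t,\cdot)$ depends continuously on $(u,t)$ in the uniform norm. By Gronwall's lemma, $(u,t,m)\mapsto K^u_tm$ is then continuous on the compact set $\cK\times[0,T]\times\cP$.

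For $u\in\cK$, let $\Psi(u)$ solve \eqref{hjb} with $\mu_t=(K^u_t)_\#\mu_0$. The data of this problem are averages of values of $f$ and $U_0$, so they are bounded in $\cC^\alpha$ and $\cC^{2,\alpha}$ independently of $u$ and $R$. Thus $\Psi(\cK)\subset\cK$ for $R$ large. The data depend continuously on $u$ in the uniform norm, and so does $\Psi(u)$ by the maximum principle. Schauder's theorem gives a fixed point, which is an equilibrium by Proposition \ref{prop:flow}.
\end{proof}

\subsection{Uniqueness of equilibria}
The hypothesis of \cite[Theorem 2.9]{B} is that both $F=f$ and $F=U_0$ satisfy, for all beliefs $\mu$ and $\nu$,
\begin{equation}\label{hyp}
\langle\tilde F(\mu)-\tilde F(\nu),\bar\mu-\bar\nu\rangle\le0\quad\Longrightarrow\quad\tilde F(\mu)=\tilde F(\nu).
\end{equation}
For $\nu=\delta_{\bar\mu}$ we have $\bar\nu=\bar\mu$, so the premise holds. Hence
\begin{equation}\label{collapse}
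\tilde F(\mu)=F(\bar\mu)\quad\text{for every belief }\mu .
\end{equation}
The players therefore behave as if they knew that the distribution is $\bar\mu$.

\begin{Theorem}\label{thm:blind}
If $f$ and $U_0$ satisfy \eqref{hyp}, there is only one equilibrium $(u,\mu)$. Moreover, $u$ and $m_t=\bar\mu_t$ solve the MFG system with complete information
\begin{equation}\label{mfg}
-\partial_tu+Nu=f(m_t),\qquad u(T)=U_0(m_T),\qquad m_t=K^u_t\bar\mu_0 .
\end{equation}
\end{Theorem}

\begin{proof}
Every equilibrium satisfies \eqref{mfg}, by \eqref{collapse}, Proposition \ref{prop:flow} and \eqref{bary}. What remains is the argument of Lasry and Lions, which we include. Let $(u_1,m^1)$ and $(u_2,m^2)$ solve \eqref{mfg}. By \eqref{conv},
$$
(\partial_t+L_{u_1})(u_1-u_2)\le f(m^2_t)-f(m^1_t),
$$
and likewise with the indices exchanged. Integrate these inequalities against $m^1_t\,dt$ and $m^2_t\,dt$ respectively, use \eqref{ito}, and add. Since $m^1_0=m^2_0$,
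$$
\langle U_0(m^1_T)-U_0(m^2_T),m^1_T-m^2_T\rangle+\int_0^T\langle f(m^1_t)-f(m^2_t),m^1_t-m^2_t\rangle\,dt\le0 .
$$
By \eqref{hyp} for Dirac masses, each bracket is non-negative, and it vanishes only if the two costs in it are equal. So $u_1$ and $u_2$ solve the same problem \eqref{par}, and $u_1=u_2$. Finally, $u$ determines $\mu$ by Proposition \ref{prop:flow}.
\end{proof}

\begin{Rem}
Identity \eqref{collapse} says that $F$ is affine. Thus \eqref{hyp} holds exactly when $F$ is affine and monotone, with equality in the monotonicity inequality only if $F(m)=F(m')$.
\end{Rem}

\section{The case of observed payments}

When the function $f(m)$ is public, the belief is carried by a level set of $f$. It therefore belongs to
$$
\cA=\{\mu\in\cP(\cP):\ f\text{ is constant }\mu\text{-almost everywhere}\}.
$$
This set contains every $\delta_m$. It is compact, being the zero set of the continuous function $\mu\mapsto\iint\|f(m)-f(m')\|_\infty\,\mu(dm)\mu(dm')$. If $f$ is monotone, then for $\mu,\nu\in\cA$,
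\begin{equation}\label{monA}
\langle\tilde f(\mu)-\tilde f(\nu),\bar\mu-\bar\nu\rangle=\iint\langle f(m)-f(m'),m-m'\rangle\,\mu(dm)\nu(dm')\ge0 .
\end{equation}
In this section $f$ only needs to be continuous with values in $\cC(\T^d)$, and $t$ denotes the time left in the game.

\subsection{Monotone solutions}
Here is \cite[Definition 3.3]{B} in our notation. We write $U(t,\mu)$ for $U(t,\cdot,\mu)$.

\begin{Def}\label{def}
A \emph{value} is a continuous function $U$ on $[0,T]\times\T^d\times\cA$, of class $\cC^2$ in $x$, with $U(0,\mu)=\tilde U_0(\mu)$ and with the following property. Let $\phi\in\cC^2(\T^d)$, let $n$ be a finite measure on $\T^d$, and let $\vartheta$ be a smooth function of time. If $(t_*,\mu_*)\in(0,T]\times\cA$ minimizes
$$
(t,\mu)\mapsto\langle U(t,\mu)-\phi,\bar\mu-n\rangle-\vartheta(t)
$$
on $(0,t_*]\times\cA$, then $U_*=U(t_*,\mu_*)$ satisfies
\begin{equation}\label{mon}
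\vartheta'(t_*)+\langle NU_*,\bar\mu_*-n\rangle\ge\langle\tilde f(\mu_*),\bar\mu_*-n\rangle-\langle L_{U_*}(U_*-\phi),\bar\mu_*\rangle .
\end{equation}
\end{Def}

In \cite{B} the test measure is a measure on measures, but only its barycenter $n$ appears. The exact class of $n$ will not matter: our theorem uses only $n\in\cP$, and our counterexample allows every finite signed $n$.

By \eqref{conv}, inequality \eqref{mon} implies
\begin{equation}\label{anti}
\vartheta'(t_*)\ge\langle\tilde f(\mu_*),\bar\mu_*-n\rangle+\langle NU_*,n\rangle-\langle N\phi,\bar\mu_*\rangle .
\end{equation}
The sum of the last two terms changes sign when $(U_*,\bar\mu_*)$ and $(\phi,n)$ are exchanged. This is all we need to know about the equation.

\subsection{Partial uniqueness of values}

\begin{Theorem}\label{thm:obs}
Assume that $f$ is monotone and that $\tilde U_0$ is monotone on $\cA$. Let $U$ and $V$ be two values and $t\in[0,T]$.
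\begin{enumerate}
\item For every $m\in\cP$, $\nabla_xU(t,\delta_m)=\nabla_xV(t,\delta_m)$.
\item If $\mu\in\cA$ and $f(m)=f(m')=\tilde f(\mu)$, then $U(t,\mu)-V(t,\mu)$ is constant on the support of $m+m'$. In particular, $\langle U(t,\mu)-V(t,\mu),m-m'\rangle=0$.
\end{enumerate}
\end{Theorem}

The conclusions of \cite[Theorem 3.7]{B} are (1) and the last sentence of (2).

\begin{proof}
Let $W(t,s,\mu,\nu)=\langle U(t,\mu)-V(s,\nu),\bar\mu-\bar\nu\rangle$. For $\eps>0$, let $(t_\eps,s_\eps,\mu_\eps,\nu_\eps)$ minimize $W+\eps(t+s)+(t-s)^2/\eps$ on $[0,T]^2\times\cA^2$. Suppose that $t_\eps,s_\eps>0$. Apply \eqref{anti} to $U$ with
$$
\phi=V(s_\eps,\nu_\eps),\qquad n=\bar\nu_\eps,\qquad \vartheta(t)=-\eps t-(t-s_\eps)^2/\eps,
$$
apply it symmetrically to $V$, and add. The terms in $N$ and in $1/\eps$ cancel, leaving
$$
-2\eps\ge\langle\tilde f(\mu_\eps)-\tilde f(\nu_\eps),\bar\mu_\eps-\bar\nu_\eps\rangle,
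$$
which contradicts \eqref{monA}. So $t_\eps s_\eps=0$. As $W$ is bounded, $t_\eps-s_\eps\to0$ when $\eps\to0$, so both times tend to $0$. Now $W(t,t,\mu,\nu)+2\eps t\ge W(t_\eps,s_\eps,\mu_\eps,\nu_\eps)$, and $W(0,0,\cdot,\cdot)\ge0$ by assumption. In the limit,
\begin{equation}\label{comp}
\langle U(t,\mu)-V(t,\nu),\bar\mu-\bar\nu\rangle\ge0\qquad\text{for all }\mu,\nu\in\cA .
\end{equation}

Given $\mu\in\cA$ and $x\in\T^d$, take for $\nu$ the Dirac mass at $(1-\theta)\bar\mu+\theta\delta_x$. Divide \eqref{comp} by $\theta$ and let $\theta\downarrow0$. We find that $h=U(t,\mu)-V(t,\delta_{\bar\mu})$ satisfies
\begin{equation}\label{avg}
h(x)\le\langle h,\bar\mu\rangle\qquad\text{for all }x\in\T^d .
\end{equation}
If $\mu=\delta_m$, exchanging $U$ and $V$ turns $h$ into $-h$. So $h$ is constant, which is (1).

For any $\mu$, \eqref{avg} forces the continuous function $h$ to be constant on the support of $\bar\mu$. This also applies to the pair $(V,V)$. By subtraction, $U(t,\mu)-V(t,\mu)$ is constant on the support of $\bar\mu$. To get (2), apply this to $(1-\theta)\mu+\frac\theta2(\delta_m+\delta_{m'})\in\cA$ and let $\theta\downarrow0$.
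\end{proof}

\begin{Rem}
By (2), $\nabla_xU(t,\mu)=\nabla_xV(t,\mu)$ everywhere as soon as the level set carrying $\mu$ contains a measure of full support. Suppose for instance that $f(m)$ depends only on $\langle\psi,m\rangle$, with $\psi$ continuous. Every number strictly between $\min\psi$ and $\max\psi$ is the $\psi$-moment of a measure of full support. On the corresponding level sets, the multiple of $\psi$ left undetermined in \cite[Proposition 3.11]{B} therefore vanishes.
\end{Rem}

\subsection{An example concerning the terminal cost}\label{sec:ex}
The hypothesis on $\tilde U_0$ is the inequality that the proof in \cite{B} invokes at $t=0$. It holds if $U_0$ is monotone and affine. By the computation \eqref{monA}, it also holds if $U_0$ is monotone and constant on the level sets of $f$. It cannot be replaced by the monotonicity of $U_0$ alone. The following result, which is not used elsewhere, shows this.

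\begin{Prop}
There are data satisfying the standing assumptions, with $f$ and $U_0$ monotone on $\cP$, for which both conclusions of \cite[Theorem 3.7]{B} fail.
\end{Prop}

\begin{proof}
Take $d=1$, $H=0$ and $f=0$, so that $\cA=\cP(\cP)$. Let
$$
\psi(x)=\cos2\pi x,\qquad\lambda=4\pi^2\sigma,\qquad z(m)=\langle\psi,m\rangle,\qquad U_0(m)=\big(2z(m)+z(m)^2\big)\psi .
$$
The cost $U_0$ is monotone, because $2z+z^2$ increases on $[-1,1]$. Set
$$
v(\mu)=\int_{\cP}z^2\,d\mu-z(\bar\mu)^2,\qquad v^*(m)=\langle\psi^2,m\rangle-z(m)^2 .
$$
On the beliefs with barycenter $m$, the range of $v$ is $[0,v^*(m)]$. Indeed, the bounds follow from Jensen's inequality, and every value is attained by a mixture of $\delta_m$ and $\int\delta_{\delta_x}\,m(dx)$. Define
\begin{gather*}
\Phi(t,m,r)=\big(2e^{-2\lambda t}z(m)+e^{-3\lambda t}(z(m)^2+r)\big)\psi,\\
U(t,\mu)=\Phi\big(t,\bar\mu,v(\mu)\big),\qquad V(t,\mu)=\Phi\Big(t,\bar\mu,\big|v(\mu)-\tfrac tT\big(v^*(\bar\mu)-v(\mu)\big)\big|\Big).
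\end{gather*}
Both functions are continuous, smooth in $x$, and equal to $\tilde U_0$ at $t=0$.

We check that $U$ is a value. The heat flow $P_s$ satisfies $z(P_sm)=e^{-\lambda s}z(m)$, so $U(t-s,(P_s)_\#\mu)=e^{\lambda s}U(t,\mu)$. At a minimum as in Definition \ref{def}, the function
$$
s\mapsto\langle e^{\lambda s}U_*-\phi,P_s\bar\mu_*-n\rangle-\vartheta(t_*-s)
$$
therefore has a non-negative right derivative at $0$. Since $NU_*=\lambda U_*$, this is \eqref{mon}.

Next, $r\mapsto|r-\frac tT(a-r)|$ maps $[0,a]$ onto itself for every $a\ge0$. So, at each time, the pairs $(\bar\mu,U(t,\mu))$ and the pairs $(\bar\mu,V(t,\mu))$ form the same set. When $f=0$, both the function minimized in Definition \ref{def} and inequality \eqref{mon} depend on the belief only through this pair. Hence $V$ is a value too.

Finally, if $m$ is the Lebesgue measure, then $V(t,\delta_m)-U(t,\delta_m)=\frac{t}{2T}e^{-3\lambda t}\psi$. For $t>0$, this function has a non-zero gradient and a non-zero integral against $\delta_0-\delta_{1/2}$, although $f(\delta_0)=f(\delta_{1/2})=\tilde f(\delta_m)$.
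\end{proof}

\subsection{Comments and perspectives}
Taking $V=U$ in \eqref{avg} shows that $U(t,\mu)-U(t,\delta_{\bar\mu})$ is constant on the support of $\bar\mu$. When this support is the whole torus, a value therefore prescribes the same strategy for $\mu$ as for $\delta_{\bar\mu}$, just as in Theorem \ref{thm:blind}. In both models, it seems that a uniqueness theory which sees more of the belief than its barycenter will need another duality. We have not addressed the existence of values in general, which is left open in \cite{B}.

\begin{thebibliography}{99}

\bibitem{BCR} P. Bergault, P. Cardaliaguet and C. Rainer. Mean field games in a Stackelberg problem with an informed major player. arXiv:2311.05229, 2023.

\bibitem{B1} C. Bertucci. Monotone solutions for mean field games master equations: finite state space and optimal stopping. \emph{J. \'Ec. polytech. Math.}, 8:1099--1132, 2021.

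\bibitem{B2} C. Bertucci. Monotone solutions for mean field games master equations: continuous state space and common noise. arXiv:2107.09531, 2021.

\bibitem{B} C. Bertucci. Mean field games with incomplete information. arXiv:2205.07703, 2022. Statement numbers refer to the revised version.

\bibitem{Card} P. Cardaliaguet. Notes on mean field games. Lecture notes, 2010.

\bibitem{CS} P. Cardaliaguet and P. E. Souganidis. Weak solutions of the master equation for mean field games with no idiosyncratic noise. arXiv:2109.14911, 2021.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{Daw} D. A. Dawson. Measure-valued Markov processes. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XXI}, Lecture Notes in Math. 1541. Springer, 1993.

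\bibitem{Fri} A. Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2:229--260, 2007.

\bibitem{Lions} P.-L. Lions. Cours au Coll\`ege de France, 2007--2011.

\bibitem{Mey} C. Meynard. Monotone solutions to mean field games master equation in the $L^2$-monotone setting. arXiv:2505.10045, 2025.

\bibitem{Minty} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{PS} A. Pinzi and G. Savar\'e. Nested superposition principle for random measures and the geometry of the Wasserstein on Wasserstein space. arXiv:2510.07523, 2025.

\bibitem{Reh} M. Rehmeier. Linearization and a superposition principle for deterministic and stochastic nonlinear Fokker--Planck--Kolmogorov equations. arXiv:2012.13530, 2020.

\bibitem{SZ} E. Shmaya and B. Ziliotto. Bayesian learning in mean field games. \emph{SIAM J. Control Optim.}, 63(3):1783--1797, 2025.

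\end{thebibliography}

\end{document}
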